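\documentclass[aps,a4paper,11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cU}{{\cal U}}
\newcommand{\cA}{{\cal A}}

\begin{document}
\title{Generating solutions of any Ricci-Based Gravity theory from General Relativity, and the obstruction due to fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem of the correspondence between General Relativity (GR) and metric-affine Ricci-Based Gravity (RBG) for every analytic gravity Lagrangian with a GR limit and for any bosonic matter sector. The metric and the matter Lagrangian are given by explicit series that converge at weak field. We then determine whether the correspondence extends to a classical Dirac field. A frame of Einstein-Cartan type exists for all matter sectors if and only if the RBG is an $f(R)$ theory. If the Lagrangian contains a term $R_{\mu\nu}R^{\mu\nu}$, as in Eddington-inspired Born-Infeld (EiBI) gravity, no second-order theory of a tetrad and a spinor is locally equivalent to it, because an additional tensor mode propagates. For one sign of the coupling this mode makes static spin-polarized backgrounds unstable.
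\end{abstract}

\maketitle

\section{Introduction}

Curvature corrections to General Relativity (GR) usually raise the order of the field equations, which brings in new degrees of freedom and makes exact solutions rare. The metric-affine formalism offers a notable exception. When the Lagrangian involves the independent connection only through the symmetric part of its Ricci tensor, the theory is projectively invariant and, with bosonic matter, the connection is the Levi-Civita connection of an auxiliary metric $q_{\mu\nu}$ \cite{Torsion,Review}. These Ricci-Based Gravity (RBG) theories include Palatini $f(R)$ gravity, quadratic gravity and Eddington-inspired Born-Infeld (EiBI) gravity \cite{BF}.

The auxiliary metric obeys the Einstein equations with a modified source, so that solutions of a RBG can be generated from those of GR \cite{Mapping,Delhom}. Orazi \cite{Orazi} made this procedure explicit for EiBI gravity with any bosonic matter. For other theories the inverse problem, namely the reconstruction of the RBG metric from the GR one, was left there to a separate study of each model. The method has since produced rotating black holes in EiBI gravity \cite{Rot}, and it has been related to $T\bar T$-like deformations of the matter action \cite{MNT,BHMOT,BMT,Xie}. For a general RBG, an Einstein frame is known to follow from a Legendre transformation when the latter is nondegenerate \cite{MFF,Review,Annala}, and the map has been written as a series with model-dependent coefficients \cite{BDOO} or characterized by flow equations \cite{MNT,BHMOT}.

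The situation for fermions is less settled. The mapping has been treated perturbatively \cite{Latorre,DMP}, and it has been expected that an exact Einstein frame exists, with an extra four-fermion term as in Einstein-Cartan theory \cite{BDOO}. On the other hand, the spin connection is known to endanger the constraints of disformally coupled scalar-tensor theories \cite{TKM,Ganz}.

In this work we address both restrictions of \cite{Orazi}, the one on gravity and the one on matter. For bosons we give all the terms of the inverse map for an arbitrary RBG, with a proof of convergence and no condition on the Legendre transformation. Our main results concern Dirac fields and, to our knowledge, have no precedent for RBG theories. We prove that the $f(R)$ theories are the only ones that always admit a frame of Einstein-Cartan type. We also prove that the expected Einstein frame does not exist for a generic RBG, EiBI gravity included, even if arbitrary first-derivative interactions are allowed in it. The spinor is treated throughout as a classical commuting field.

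The paper proceeds as follows. In Sec.~\ref{Aux} the connection is eliminated exactly, in the presence of spin. Sec.~\ref{Bos} solves the inverse problem for bosonic matter and applies the solution to quadratic gravity. Sec.~\ref{Dir} classifies the theories that have an Einstein-Cartan frame. In Sec.~\ref{Ten} we exhibit the additional tensor mode, derive the stronger obstruction and work out the EiBI case.

\section{Auxiliary Metric and Connection of RBG Theories\label{Aux}}

We work in four dimensions with signature $(-+++)$. The symbol $R_{\mu\nu}(\Gamma)$ denotes the symmetric part of the Ricci tensor of
$R^\alpha{}_{\beta\mu\nu}=2\partial_{[\mu}\Gamma^\alpha{}_{\nu]\beta}+2\Gamma^\alpha{}_{[\mu|\lambda|}\Gamma^\lambda{}_{\nu]\beta}$.
Metrics are represented by the densities $\fg^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$ and $\fq^{\mu\nu}=\sqrt{-q}\,q^{\mu\nu}$, and a dot between tensors denotes full contraction. The action is
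\be
2\kappa^2S=\int d^4x\left[\fF\big(\fg,R(\Gamma)\big)+\ell_B+\ell_D\right],\qquad
\fF(\fg,\Sigma)=\sqrt{-g}\,F(X)\,,\quad X=g^{-1}\Sigma\,,\label{Action}
\ee
where $F$ is invariant under conjugation, is analytic near $X=0$ and has a GR limit,
\be
F(X)=\tr X+a\,(\tr X)^2+b\,\tr X^2+O(X^3)\,.\label{Fexp}
\ee
Thus $\fF=\fg\cdot\Sigma+H(\fg,\Sigma)$ with $H=O(\Sigma^2)$. A cosmological constant is counted as matter. The bosonic density $\ell_B$ depends on the bosonic fields, on their first partial derivatives and, analytically, on $\fg$. It contains neither $\Gamma$ nor derivatives of the metric. The Dirac field is minimally coupled to the connection,
\be
\ell_D=-2\kappa^2\sqrt{-g}\left[\tfrac12\left(\bar\psi\gamma^aD_a\psi-D_a\bar\psi\,\gamma^a\psi\right)+V(\bar\psi\psi)\right],
\qquad D_\mu=\partial_\mu+\tfrac14\omega_{\mu ab}\gamma^{ab}\,,
\ee
with $\bar\psi=i\psi^\dagger\gamma^0$, $\omega_\mu{}^a{}_b=e^a_\nu(\partial_\mu e^\nu_b+\Gamma^\nu{}_{\mu\lambda}e^\lambda_b)$ and an analytic potential $V$. By \emph{weak field} we mean that $X$, $\psi$ and the variables entering $\ell_B$ are small in some orthonormal frame.

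We replace $R(\Gamma)$ in $\fF$ by an independent symmetric tensor $\Sigma$, and add the multiplier term $\fq\cdot(R(\Gamma)-\Sigma)$. The equations of $\fq$ and $\Sigma$ are
\be
\Sigma_{\mu\nu}=R_{\mu\nu}(\Gamma)\,,\qquad \fq=\frac{\partial\fF}{\partial\Sigma}=\fg+H_\Sigma(\fg,\Sigma)\,,\label{qDef}
\ee
where a subscript on $H$ denotes a partial derivative. They give both fields explicitly, so the new action is equivalent to \eqref{Action} whatever the rank of $\partial^2\fF/\partial\Sigma\,\partial\Sigma$.

The spin connection enters $\ell_D$ through
\be
-\sqrt{-g}\,s^{cab}\omega_{cab}=-\sqrt{-g}\,s^{cab}e_c^\mu e_{a\nu}\partial_\mu e_b^\nu+\sqrt{-q}\,\Delta_\lambda{}^{\mu\nu}\Gamma^\lambda{}_{\mu\nu}\,,\label{Spin}
\ee
where
\be
s^{abc}=\frac{\kappa^2}{2}\,\bar\psi\gamma^{abc}\psi\,,\qquad
\Delta_\lambda{}^{\mu\nu}=\sqrt{g/q}\;g_{\lambda\rho}s^{\rho\mu\nu}\,.
\ee
Since $\Delta$ is antisymmetric in its last two indices, it does not couple to any Levi-Civita connection. Write $\Gamma=\Gamma(q)+K$ and move the indices of $K$ and $\Delta$ with $q$. Up to a divergence, the terms containing $K$ are
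\be
\sqrt{-q}\left(K^\mu{}_{\mu\lambda}K^{\lambda\nu}{}_\nu-K_{\mu\nu\lambda}K^{\lambda\mu\nu}+\Delta^{\lambda\mu\nu}K_{\lambda\mu\nu}\right).
\ee
For traceless $K$, stationarity means $K_{\nu\lambda\mu}+K_{\mu\nu\lambda}=\Delta_{\lambda\mu\nu}$, which is solved by
\be
K_{\lambda\mu\nu}=\tfrac12\left(\Delta_{\mu\nu\lambda}+\Delta_{\nu\lambda\mu}-\Delta_{\lambda\mu\nu}\right).\label{Ksol}
\ee
This tensor is indeed traceless, because all the traces of $\Delta$ vanish. It is the general solution up to a projective transformation, since projective modes are the only solutions of the homogeneous equation \cite{Torsion}. Substituting it, we obtain the exact action
\be
2\kappa^2S=\int d^4x\left[\sqrt{-q}\,R(q)+\fF(\fg,\Sigma)-\fq\cdot\Sigma+W+\ell_B+\ell_D^{(0)}\right].\label{Red}
\ee
Here $\ell_D^{(0)}$ is the ordinary torsion-free Dirac Lagrangian of the tetrad $e$, and
\be
W=\tfrac14\sqrt{-q}\left(2\Delta^{\lambda\mu\nu}\Delta_{\mu\nu\lambda}-\Delta^{\lambda\mu\nu}\Delta_{\lambda\mu\nu}\right).\label{W}
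\ee
For $q=g$ this is the four-fermion term $\frac14\sqrt{-g}\,s_{abc}s^{abc}$ of Einstein-Cartan theory \cite{Hehl}. The only term of \eqref{Red} with derivatives of $e$ is the first one on the right-hand side of \eqref{Spin}. It is responsible for the difference between bosons and fermions found below.

\section{Generating RBG Solutions with Bosonic Matter\label{Bos}}

Set $\psi=0$ and write $\ell=\ell_B$. Besides the matter equations, \eqref{Red} gives
\be
R_{\mu\nu}(q)=\Sigma_{\mu\nu}\,,\qquad \fg+H_\Sigma=\fq\,,\qquad \Sigma+H_\fg+\frac{\partial\ell}{\partial\fg}=0\,.\label{RBGeq}
\ee
GR coupled to a matter density $\tilde\ell(\fq)$ gives instead
\be
R_{\mu\nu}(q)=-\frac{\partial\tilde\ell}{\partial\fq^{\mu\nu}}=\kappa^2\left(\tilde T_{\mu\nu}-\tfrac12\tilde T q_{\mu\nu}\right).\label{GReq}
\ee
A GR solution therefore supplies both $\fq$ and $\Sigma$, and the second equation in \eqref{RBGeq} can be solved for $\fg$ rather than for $\Sigma$. Its Jacobian with respect to $\fg$ is the identity at $\Sigma=0$ for every $F$.

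The equation can be solved with Good's multivariable Lagrange formula \cite{Good}. Let $\Phi$ be holomorphic on a closed polydisc $|z^I-z_0^I|\le r_I$, and let $|\Phi^I|\le c\,r_I$ there, with $c<1$. By the multidimensional Rouch\'e theorem \cite{AY}, the equation $z+\Phi(z)=z_0$ has exactly one solution $z_*$ in the polydisc. For every holomorphic function $G$,
\be
G(z_*)=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,\partial_{I_1}\cdots\partial_{I_k}\Big[G\,\det(1+\partial\Phi)\,\Phi^{I_1}\cdots\Phi^{I_k}\Big]_{z=z_0}\,.\label{Good}
\ee
Indeed, $G(z_*)$ is the Cauchy integral of $G\det(1+\partial\Phi)/\prod_I(z^I-z_0^I+\Phi^I)$ over the torus $|z^I-z^I_0|=r_I$. Expanding each denominator geometrically gives \eqref{Good}, and bounds its $k$-th term by $c^k$ times a polynomial in $k$.

Choose a frame in which $q=\eta$ at the point considered, and take $z=\fg$, $z_0=\fq$ and $\Phi=H_\Sigma$. Since $H_\Sigma=O(\Sigma)$, the hypothesis holds when the components of $\Sigma$ are below a bound that depends only on $F$. The result is
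\be
\fg=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,\frac{\partial^k}{\partial\fq^{I_1}\cdots\partial\fq^{I_k}}\left[\fq\,\det\!\left(1+\frac{\partial H_\Sigma}{\partial\fq}\right)H_\Sigma^{I_1}\cdots H_\Sigma^{I_k}\right].\label{gSeries}
\ee
Here $H=H(\fq,\Sigma)$, the index $I$ runs over the ten components of a symmetric tensor, and $\Sigma$ is set equal to \eqref{GReq} after differentiating. To first order, $g_{\mu\nu}=q_{\mu\nu}+2bR_{\mu\nu}(q)-(2a+b)R(q)\,q_{\mu\nu}$.

It remains to find the matter sector that goes with this metric. We define it as the stationary value
\be
\ell(\fg)=\operatorname*{stat}_{\fq,\Sigma}\left[\tilde\ell(\fq)+\fq\cdot\Sigma-\fF(\fg,\Sigma)\right].\label{ell}
\ee
The stationarity conditions are $\fq=\fg+H_\Sigma$ and $\Sigma=-\tilde\ell'(\fq)$, where $\tilde\ell'=\partial\tilde\ell/\partial\fq$. Hence $\ell$ is the series \eqref{Good} with
\be
z=\Sigma\,,\quad z_0=0\,,\qquad \Phi=\tilde\ell'(\fg+H_\Sigma)\,,\qquad G=\tilde\ell(\fg+H_\Sigma)+\Sigma\cdot H_\Sigma-H\,,\label{ellSeries}
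\ee
in which only RBG variables appear. The series converges when $\tilde\ell$ is holomorphic and small on a fixed polydisc around $\fg$. This is the meaning of weak field for the matter sector.

Now let $q$ and the matter fields solve the GR equations. Take $\Sigma$ from \eqref{GReq} and $\fg$ from \eqref{gSeries}. By uniqueness, $(\fq,\Sigma)$ is the stationary point of \eqref{ell}, so it can be held fixed when $\ell$ is differentiated. This gives $\partial\ell/\partial\fg=-\Sigma-H_\fg$, which completes \eqref{RBGeq}. It also shows that the derivatives of $\ell$ and $\tilde\ell$ with respect to the matter fields and their gradients coincide. The matter equations are therefore the same in the two theories.

Conversely, given $\ell$, define
\be
\tilde\ell(\fq)=\operatorname*{stat}_{\fg,\Sigma}\left[\ell(\fg)+\fF(\fg,\Sigma)-\fq\cdot\Sigma\right].\label{tell}
\ee
This is \eqref{Good} with $z=(\fg,\Sigma)$, $z_0=(\fq,0)$, $\Phi=(H_\Sigma,H_\fg+\partial\ell/\partial\fg)$ and $G$ equal to the bracket. The hypothesis holds if one first takes the radius for $\Sigma$ small, and then $\ell$ small. The same differentiation shows that every solution of the RBG gives one of GR. A stationary point of either \eqref{ell} or \eqref{tell} is one of the other, so the two constructions are mutually inverse. We have obtained the following.

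\medskip
\noindent\textbf{Statement 1.} \textit{For every RBG of the form \eqref{Fexp} and every bosonic matter sector, the weak-field solutions are in one-to-one correspondence with those of GR coupled to \eqref{tell}, up to projective transformations. The RBG metric generated by a GR solution is the convergent series \eqref{gSeries}, and the RBG matter Lagrangian is the convergent series \eqref{Good} with the data \eqref{ellSeries}.}

\subsection{Examples}

For EiBI gravity $F=\frac2\epsilon\big[\sqrt{\det(1+\epsilon X)}-1\big]$, so that $a=\epsilon/4$ and $b=-\epsilon/2$. The series sums to the linear map $g=q-\epsilon\Sigma$ of \cite{Orazi}. This simplicity is exceptional. Suppose that a RBG has a linear map, $g=q+c_1\Sigma+c_2\tr(q^{-1}\Sigma)\,q$. Take $X$ diagonal with eigenvalues $x_i$, let $\Omega_i$ be the eigenvalues of $g^{-1}q$, and put $v=\sqrt{\prod_i\Omega_i}$. Then
\be
dF=\sum_i\frac{v}{\Omega_i}\,dx_i\,,\qquad 1=\xi\,\Omega_i+c_1x_i\,,\qquad \xi^{-1}=1-c_2\sum_i\frac{x_i}{1-c_1x_i}\,.
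\ee
If $c_1=0$, all the $\Omega_i$ are equal and $F$ is a function of $\tr X$. Otherwise $dF=-(4v\,d\xi+2\xi\,dv)/c_1$, which is closed only if $dv\wedge d\xi=0$. Since $v^2\xi^4=\prod_i(1-c_1x_i)$, for $c_2\ne0$ the vectors with components $(1-c_1x_i)^{-1}$ and $(1-c_1x_i)^{-2}$ would be parallel for all $x$, which is false. Hence $c_2=0$ and $F=-2(v-1)/c_1$. Outside the $f(R)$ family, only EiBI gravity has a linear map.

For special sources the series can still be summed. Consider the general quadratic theory, that is, \eqref{Fexp} without higher terms, and let $q$ be any Einstein-Maxwell solution with no cosmological constant. The matrix $Y=q^{-1}\Sigma$ then satisfies $\tr Y=0$ and $Y^2=\frac14Q\,\mathbf 1$, with $Q=R_{\mu\nu}(q)R^{\mu\nu}(q)$. The generated metric is
\be
g_{\mu\nu}=\frac{N}{1-b^2Q}\,\big[q_{\mu\nu}+2b\,R_{\mu\nu}(q)\big]\,,\qquad N=1+b(b+4a)\,Q\,.\label{Quad}
\ee
To verify it, note that $g^{-1}=(1-2bY)q^{-1}/N$ and $\sqrt{-g}=N^2\sqrt{-q}/(1-b^2Q)$. Thus $X=(Y-\frac12bQ)/N$ and $\partial F/\partial X=(1+2bY)/N$, and the product $\sqrt{-g}\,(\partial F/\partial X)\,g^{-1}$ equals $\fq$. With $q$ the Kerr-Newman metric, \eqref{Quad} is an exact rotating charged solution of quadratic gravity for all $a$ and $b$. Its source is the nonlinear electrodynamics obtained from the Maxwell Lagrangian through \eqref{ell}.

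\section{Correspondence in the Presence of Dirac Fields\label{Dir}}

To decide whether the correspondence extends to fermions, one has to specify what counts as a change of frame. We call two theories \emph{locally equivalent} if there are smooth maps between their fields, in both directions, with the following properties. They involve finitely many derivatives. They commute with diffeomorphisms, with local Lorentz transformations including reflections, and with the internal symmetries. They send solutions to solutions and linearized solutions to linearized solutions. On these they are mutually inverse, up to local Lorentz and projective transformations. On the RBG side we require all this only for weak-field solutions. The maps of Sec.~\ref{Bos} are of this kind. Notice that we do not demand that the new metric be $q$, and that the spinor may be redefined too.

An \emph{Einstein-Cartan frame} is a locally equivalent theory of a tetrad, a Dirac spinor and the same bosons, whose Lagrangian is the sum of three pieces: the Einstein-Hilbert term, the ordinary Dirac kinetic term, and an arbitrary smooth interaction with no derivatives of the tetrad or of the spinor and at most first derivatives of the bosons.

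Such a frame exists when $F=f(\tr X)$; see \cite{FV} for Dirac fields in these theories. The gravity Lagrangian can be written as $\sqrt{-g}\,[f(r)+\Omega(\tr X-r)]$, so that $q=\Omega g$. Set $e'=\Omega^{1/2}e$ and $\psi'=\Omega^{-3/4}\psi$. The Dirac kinetic term is Weyl invariant, and \eqref{W} becomes $\frac14\sqrt{-q}\,s'_{abc}s'^{abc}$. The scalars $\Omega$ and $r$ survive only in
\be
\sqrt{-q}\,\Omega^{-2}\left[f(r)-\Omega r-2\kappa^2V\big(\Omega^{3/2}\bar\psi'\psi'\big)\right]+\ell_B(\fq/\Omega)\,.
\ee
In vacuum the Hessian with respect to $(\Omega,r)$ is nondegenerate at $(1,0)$. Both fields can therefore be eliminated algebraically at weak field.

To prove the converse we count homogeneous solutions. Take any potential with $V(0)=0$, and a bosonic sector made of a cosmological constant and three free scalars,
\be
\ell_B=-2\Lambda\sqrt{-g}-\sum_{I=1}^3\fg^{\mu\nu}\partial_\mu\varphi^I\partial_\nu\varphi^I\,,\qquad
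\varphi^I=\big(\sqrt p\,x^1,\sqrt p\,x^2,\sqrt{p'}\,z\big)\,.
\ee
We impose invariance under spatial translations, spatial inversion and the rotation by $\pi$ about the $z$ axis. Each is combined with the shift or reflection of the scalars that preserves $\varphi^I$. On the spinor the last two act as $i\gamma^0$ and, after a constant phase, as $-i\gamma^1\gamma^2$. The scalars are then frozen. Up to a local Lorentz transformation, the other invariant fields are
\be
e^0=n\,dt\,,\qquad e^A=\sqrt w\,(M^{1/2})_{AB}\,dx^B\,,\qquad e^3=l\,dz\,,\qquad \psi=\sqrt\rho\,e^{-i\theta}\psi_0\,,\label{Ansatz}
\ee
with $A,B=1,2$ and all coefficients depending on $t$ only. Here $M$ is symmetric and positive with unit determinant, and $\psi_0$ is a constant unit spinor with $i\gamma^0\psi_0=-i\gamma^1\gamma^2\psi_0=\psi_0$. The metric $q$ has the same form, with tilded coefficients. In the frame $e^a$,
\be
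X=\operatorname{diag}\left(x_0,\;x_\perp\mathbf 1+u,\;x_3\right),
\ee
with $u$ a symmetric traceless $2\times2$ matrix. We identify such a matrix with the complex number $u=u_{11}+iu_{12}$, and we write $M=e^h$ and $\tilde M=e^{\tilde h}$. Substituting the ansatz in the action gives the correct equations, because the translations are abelian and the remaining group is finite \cite{Palais}.

The only independent nonzero component of the spin is $s^{012}=\sigma=\kappa^2\rho/2$. With $j=wl\sigma$, the Lagrangian \eqref{Red} reduces to
\be
L=L_{EH}+4j\dot\theta+j\,\cA(\dot M)+\cU\,,\label{Lhom}
\ee
where
\begin{align}
L_{EH}&=\frac1{\tilde n}\left[-\frac{\tilde l\,\dot{\tilde w}^2}{2\tilde w}-2\dot{\tilde w}\dot{\tilde l}+\frac{\tilde w\tilde l}{4}\tr\big(\tilde M^{-1}\dot{\tilde M}\big)^2\right],\\
\cU&=\fF-\fq\cdot\Sigma+W+\ell_B-2\kappa^2\sqrt{-g}\,V\,.
\end{align}
The one-form $\cA$ comes from the first term in \eqref{Spin}. With $E=M^{1/2}$,
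\be
\cA=(dE\,E^{-1})_{12}-(dE\,E^{-1})_{21}=(\cosh|h|-1)\,d\arg h\,.\label{A}
\ee
Thus $d\cA$ is the area form of the hyperbolic plane of shapes $M$, and it never vanishes. This coupling is familiar from spinor cosmology in GR \cite{Henneaux}, and it reflects the curvature of the natural identification between the spinors of different metrics \cite{BG}. In GR it acts on a variable that already has a kinetic term. Here it acts on $M$, while the kinetic term belongs to $\tilde M$.

The eight variables $y=(n,w,l,\Sigma)$ appear only in $\cU$. Their equations are the five nontrivial components of $\fq=\fg+H_\Sigma$, together with three components of
\be
\Sigma+H_\fg+\partial_\fg\left(W+\ell_B-2\kappa^2\sqrt{-g}\,V\right)=0\,.\label{Three}
\ee
We first solve them for the eight unknowns $(n,w,l,M)$ and $(x_0,x_\perp,x_3)$, treating $(q,u,j,\Lambda,p,p')$ as given. At $u=j=\Lambda=p=p'=0$ the solution is $g=q$, $X=0$. The Jacobian there is block triangular and invertible: \eqref{Three} fixes the variations of $(x_0,x_\perp,x_3)$, and the other five equations then fix that of $\fg$. Hence there is a unique analytic solution nearby. For $q=\eta$ and $j=0$,
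\be
(x_0,x_\perp,x_3)=(\Lambda,\;\Lambda+p,\;\Lambda+p')+O(2)\,,\label{xlin}
\ee
where $O(k)$ denotes terms of order at least $k$ in $(\Lambda,p,p',u)$.

Suppose now that $F$ is not a function of $\tr X$. Let $F_d$ be the lowest homogeneous term of its Taylor series that is not a multiple of $(\tr X)^d$. For $\tilde M=\mathbf 1$, equation \eqref{qDef} says that $M$ is proportional to the transverse block of $\partial F/\partial X$. The terms of lower degree contribute only multiples of the identity to that block. Therefore
\be
(h_{11},h_{12})=\frac12\left(\frac{\partial F_d}{\partial u_{11}},\frac{\partial F_d}{\partial u_{12}}\right)+O(d)\,.\label{hu}
\ee
The eigenvalues of $X$ are $(x_0,x_\perp+\delta,x_\perp-\delta,x_3)$ with $\delta=|u|$, and $F_d$ is an even polynomial in $\delta$. It must depend on $\delta$. Otherwise its derivatives with respect to two of the eigenvalues would be equal, by symmetry all four would be, and $F_d$ would be a function of $\tr X$. It follows that the leading term of $\det(\partial h/\partial u)$, namely
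\be
\tfrac14\,\big(\partial_\delta^2F_d\big)\,\big(\delta^{-1}\partial_\delta F_d\big)\,,
\ee
is a nonzero polynomial in $(x_0,x_\perp,x_3,u)$. By \eqref{xlin}, the determinant is then nonzero at some points arbitrarily close to the origin, with $p,p'>0$. It stays nonzero for small $j>0$. We fix such values of $\Lambda$, $p$ and $p'$.

Near such a point $M$ can replace $u$ as an independent variable. We thus have a solution $y(q,M,j)$ of $\partial\cU/\partial y=0$ on an open set. Substituting it in \eqref{Lhom} turns $\cU$ into $\tilde n\,\cU_{\rm eff}(\tilde w,\tilde l,\tilde M,M,j)$, and every solution of the resulting Lagrangian solves the full theory. In the gauge $\tilde n=1$ the equations are in normal form. They are of second order for the four spatial components of $q$, because $L_{EH}$ is nondegenerate. They are of first order for $(j,\theta)$ and, because $j\,d\cA\ne0$, also for the two components of $M$. The lapse imposes the single conserved constraint $L_{EH}=\cU_{\rm eff}$. Since $L_{EH}$ is an indefinite quadratic form in the velocities, this constraint has regular solutions whatever the value of $\cU_{\rm eff}$. The admissible data at $t=0$ therefore contain a manifold of dimension
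\be
8+2+2-1=11\,.
\ee

If an Einstein-Cartan frame existed, these solutions would be mapped to solutions with the same symmetries, hence of the form \eqref{Ansatz} with the same frozen scalars. The reduced Lagrangian in that frame is again of the form \eqref{Lhom}, but with a single metric, and with an interaction that depends only on this metric and on the spinor. In the gauge of unit lapse, its solutions are determined by ten numbers: four metric components, their velocities and the complex amplitude of the spinor. We would thus obtain a continuous map from the 11-dimensional manifold to $\mathbb R^{10}$.

This map would be injective. Two images with the same data agree up to a frame rotation and a time reparametrization fixing $t=0$. By covariance and invertibility, so do the original solutions, and for these both freedoms have been fixed. By invariance of domain, no such continuous injection exists. The outcome is the following classification.

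\medskip
\noindent\textbf{Statement 2.} \textit{A RBG of the form \eqref{Fexp} admits an Einstein-Cartan frame for every matter sector made of a Dirac field and bosons if and only if $F$ is a function of $\tr X$ alone. For any other $F$, the frame already fails to exist for free fields with a small cosmological constant.}

\section{Tensor Modes and Absence of a Second-Order Frame\label{Ten}}

In the bosonic case the GR frame generally has nonlinear kinetic terms. One may hope to recover the correspondence by allowing such terms for the spinor as well. We now show that this fails whenever $b\ne0$, even with no bosons present.

We need a background invariant under all rotations about the $z$ axis, combined with a phase of $\psi$. Set $\Lambda=p=p'=u=0$ and $\tilde M=\mathbf 1$ in the solution of the eight algebraic equations of Sec.~\ref{Dir}. By uniqueness $M=\mathbf 1$, and both $X$ and $g-q$ are $O(j)$. What remains of \eqref{Lhom} is $L_{EH}+4j\dot\theta$ plus a potential. As before, it has solutions on a time interval for every small constant $j>0$. The equations of $M$, $\tilde M$ and $u$ hold by rotational symmetry.

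Consider now perturbations that depend on $(t,z)$. They decouple according to their helicity, that is, their weight under the rotation group of the background. Spinor perturbations have helicity $0$ or $\pm1$, and the connection is fixed by \eqref{Ksol}. The sector of helicity two therefore consists of the complex functions $h$, $\tilde h$ and $u$. No Lorentz or projective parameter has helicity two.

The quadratic Lagrangian has five contributions. Using $\tr(e^he^{-\tilde h})=2+|h-\tilde h|^2+\dots$ and \eqref{A}, they are
\begin{align}
\sqrt{-q}\,R(q)&\;\to\;-\tfrac12\fq^{\mu\nu}\partial_\mu\tilde h^*\partial_\nu\tilde h\,,&
\fF&\;\to\;\sqrt{-g}\,\beta\,|u|^2\,,\nonumber\\
-\fq\cdot\Sigma&\;\to\;-Z\left[x_\perp|h-\tilde h|^2+2\operatorname{Re}\big(u^*(h-\tilde h)\big)\right],&
W&\;\to\;\nu\,|h-\tilde h|^2\,,\\
\ell_D^{(0)}&\;\to\;\tfrac12\,j\operatorname{Im}(h^*\dot h)\,.\nonumber
\end{align}
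Here $Z=\sqrt{-q}\,w/\tilde w$ and $\beta=\frac12\partial_\delta^2F=2b+O(X)$. The coefficient $\nu$ is $O(\sigma^2)$, and the form of that term follows because $W$ depends on the shapes only through $\tr(M\tilde M^{-1})$. No $z$ derivative of $h$ arises from \eqref{Spin}, since $s^{3ab}=0$ on the background.

For $b\ne0$ and small $j$ we can eliminate $u=Z(h-\tilde h)/(\sqrt{-g}\,\beta)$, which leaves
\be
L_2=-\tfrac12\fq^{\mu\nu}\partial_\mu\tilde h^*\partial_\nu\tilde h-\tfrac12m\,|h-\tilde h|^2+\tfrac12j\operatorname{Im}(h^*\dot h)\,,
\ee
with
\be
m=\frac{2Z^2}{\sqrt{-g}\,\beta}+2Zx_\perp-2\nu=\sqrt{-g}\left[\frac1b+O(X,\sigma^2)\right].\label{m}
\ee
The field equations are
\be
\partial_\mu\big(\fq^{\mu\nu}\partial_\nu\tilde h\big)+m\,(h-\tilde h)=0\,,\qquad
ij\,\dot h+m\,(h-\tilde h)=0\,.\label{Modes}
\ee
For $j=0$ the second equation sets $h=\tilde h$, and the usual graviton is recovered. For $j\neq0$ it is an evolution equation. The solutions proportional to $e^{ikz}$, with $k\neq0$, then form a space of complex dimension three on every time interval.

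Compare this with any covariant Lagrangian theory of a tetrad and a Dirac spinor, possibly with additional neutral scalars and vectors, whose field equations are at most of second order. This class contains GR coupled to an arbitrary function of $\psi$ and $\nabla\psi$. A local equivalence would send our background to one with the same symmetries, and would identify the linearized solutions of helicity two and wavenumber $k$. In the second theory this sector consists of one complex function, the transverse symmetric traceless part of the tetrad. It obeys a single linear ordinary differential equation of order at most two, which is complex linear because a rotation by $\pi/4$ acts as multiplication by $i$.

If this equation vanishes identically, its solution space is infinite dimensional. Otherwise there is a subinterval on which its leading coefficient has no zeros, and there the dimension is at most two. In neither case is it three, and we conclude as follows.

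\medskip
\noindent\textbf{Statement 3.} \textit{Let $b\neq0$, and couple the RBG to a Dirac field with any analytic potential such that $V(0)=0$, for instance a free field. On backgrounds with arbitrarily small spin density, the sector of helicity two has one more mode than in GR. The theory is not locally equivalent to any covariant second-order Lagrangian theory of a tetrad, a Dirac spinor and neutral scalars and vectors. In particular, it is not locally equivalent to GR coupled to any first-derivative spinor Lagrangian.}

\medskip
Statements 2 and 3 also hold if the spinor is coupled to the Levi-Civita connection of $g$. In that case $K=W=0$, and the proofs are unchanged.

\subsection{Examples}

The new mode can be displayed explicitly on a static background. For constant rotationally invariant fields, extremize $\fF-\fq\cdot\Sigma+W$ over $(q,\Sigma)$ at fixed $g$ and $\rho$. The Hessian is nondegenerate at $\rho=0$, so this is possible for small $\rho$. The stationary value has the form $2\kappa^2\sqrt{-g}\,V_*(\rho)$, with $V_*=-\frac3{16}\kappa^2\rho^2+O(\rho^4)$. If $V$ is tangent to $V_*$ at a given $\rho$, then $\cU$ is stationary in all its variables, and the constant fields solve the theory. One can take for $V$ the tangent line, which describes a free massive field together with a cosmological constant.

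The derivation of \eqref{Modes} applies to this background as well. In coordinates with $q=\eta$ we have $m=1/b+O(\sigma^2)$ and $j=\sigma+O(\sigma^3)$. Waves $e^{-i\omega t+ikz}$ obey the cubic dispersion relation
\be
(\omega^2-k^2)(m+j\omega)=mj\omega\,.\label{Disp}
\ee
In the GR limit $b\to0$ it reduces to $\omega^2-k^2=j\omega$, whose two roots are real. The third root comes in from infinity, near $\omega_0=-m/j$.

For $b>0$ all the roots are real, because the conserved quantity $|\dot{\tilde h}|^2+k^2|\tilde h|^2+m|h-\tilde h|^2$ is positive definite. For $b<0$ we have $\omega_0>0$, and \eqref{Disp} reads
\be
k^2=\omega^2+\frac{|m|\,\omega}{\omega-\omega_0}\,.
\ee
The right-hand side exceeds $\omega_0^2+|m|$ for $\omega>\omega_0$, and is smaller than $\omega_0^2$ for $0\le\omega<\omega_0$. For $\omega<0$ it has negative derivative and decreases from $+\infty$ to $0$. Throughout the band
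\be
\omega_0^2\le k^2\le\omega_0^2+|m|
\ee
there is thus exactly one real root, and it is simple. The other two are complex conjugate, so the background is linearly unstable. At $k=\omega_0$, setting $\omega=\omega_0+\varpi$ gives $\varpi^2(2+\varpi/\omega_0)=m(1+\varpi/\omega_0)$. As $\sigma\to0$ the band moves to large $k$, while the growth rate tends to the finite value $(2|b|)^{-1/2}$.

\vspace{0.5cm}

In EiBI gravity, \eqref{qDef} gives $\Sigma=(q-g)/\epsilon$, and \eqref{Red} takes the closed form
\be
2\kappa^2S=\int d^4x\left\{\sqrt{-q}\,R(q)+\frac1\epsilon\left[\sqrt{-q}\,\big(q^{\mu\nu}g_{\mu\nu}-2\big)-2\sqrt{-g}\right]+W+\ell_D^{(0)}\right\}.
\ee
This is the known bimetric action \cite{Review}, completed by the exact four-fermion term \eqref{W}. Expanding it directly gives $m=-2Z/\epsilon-2\nu$, in agreement with \eqref{m}. Since $b=-\epsilon/2$, Statement 3 applies for either sign of $\epsilon$. For $\epsilon>0$ and small $\rho$, the static background is unstable at $k\simeq4/(\epsilon\kappa^2\rho)$, with growth rate $\simeq\epsilon^{-1/2}$. This effect differs from the tensor instability of \cite{EBF}, which occurs for a fluid in the strong-field regime.

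These findings do not contradict the perturbative treatments of the mapping. Eliminating $h$ from \eqref{Modes} gives
\be
\left(\omega^2-k^2-\frac{j\omega}{1-\omega/\omega_0}\right)\tilde h=0\,.
\ee
Each order of the expansion in $1/\omega_0$ is local, but the series does not terminate. It converges only for $|\omega|<|\omega_0|$, and the new mode is tied to the pole that limits its convergence.

\section{Conclusions}

We have extended the explicit generation of solutions from EiBI gravity to every analytic RBG with a GR limit, for any bosonic matter. We have also shown that the restriction to bosons cannot be removed. The spin density couples to derivatives of the tetrad, and unless the two metrics are conformally related this turns auxiliary components of $g_{\mu\nu}$ into dynamical ones. As a result, only $f(R)$ theories always have an Einstein-Cartan frame, and theories with $b\ne0$ have no second-order frame of the kind considered in Statement 3.

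The scope of these results has definite limits. The series of Sec.~\ref{Bos} are proved to converge only at weak field, on the branch connected to GR. For theories with $b=0$ that are not of $f(R)$ type, we have excluded Einstein-Cartan frames but not more general second-order frames. We have exhibited additional modes without counting all the degrees of freedom. At weak field the frequency $|\omega_0|$ lies above the scale $|b|^{-1/2}$, so the obstruction concerns RBG theories as exact classical theories, which is how they are used to generate solutions, and not their use as low-energy effective theories. Finally, the counting can differ for Grassmann-valued spinors \cite{DGS}. Whether the new mode survives in a spin-polarized state of quantized fermions is a natural question for future work.

\begin{thebibliography}{99}
\bibitem{Torsion} V.~I.~Afonso, C.~Bejarano, J.~Beltr\'an Jim\'enez, G.~J.~Olmo and E.~Orazi, Class. Quant. Grav. \textbf{34}, 235003 (2017), arXiv:1705.03806.
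\bibitem{Review} J.~Beltr\'an Jim\'enez, L.~Heisenberg, G.~J.~Olmo and D.~Rubiera-Garcia, Phys. Rept. \textbf{727}, 1 (2018), arXiv:1704.03351.
\bibitem{BF} M.~Ba\~nados and P.~G.~Ferreira, Phys. Rev. Lett. \textbf{105}, 011101 (2010), arXiv:1006.1769.
\bibitem{Mapping} V.~I.~Afonso, G.~J.~Olmo and D.~Rubiera-Garcia, Phys. Rev. D \textbf{97}, 021503 (2018), arXiv:1801.10406.
\bibitem{Delhom} A.~Delhom, G.~J.~Olmo and E.~Orazi, JHEP \textbf{11}, 149 (2019), arXiv:1907.04183.
\bibitem{Orazi} E.~Orazi, \emph{Generating solutions of Ricci-Based Gravity theories from General Relativity}, arXiv:2005.02919.
\bibitem{Rot} M.~Guerrero, G.~Mora-P\'erez, G.~J.~Olmo, E.~Orazi and D.~Rubiera-Garcia, JCAP \textbf{07}, 058 (2020), arXiv:2006.00761; V.~I.~Afonso et al., arXiv:2111.12381.
\bibitem{MNT} T.~Morone, S.~Negro and R.~Tateo, Nucl. Phys. B \textbf{1005}, 116605 (2024), arXiv:2401.16400.
\bibitem{BHMOT} H.~Babaei-Aghbolagh, S.~He, T.~Morone, H.~Ouyang and R.~Tateo, arXiv:2405.03465.
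\bibitem{BMT} N.~Brizio, T.~Morone and R.~Tateo, arXiv:2408.06031.
\bibitem{Xie} Y.~Xie, Y.-Z.~Li, L.~Xu and S.~He, arXiv:2603.08481.
\bibitem{MFF} G.~Magnano, M.~Ferraris and M.~Francaviglia, Gen. Rel. Grav. \textbf{19}, 465 (1987).
\bibitem{Annala} J.~Annala and S.~R\"as\"anen, arXiv:2106.12422.
\bibitem{BDOO} J.~Beltr\'an Jim\'enez, A.~Delhom, G.~J.~Olmo and E.~Orazi, arXiv:2104.01647.
\bibitem{Latorre} A.~D.~I.~Latorre, G.~J.~Olmo and M.~Ronco, Phys. Lett. B \textbf{780}, 294 (2018), arXiv:1709.04249.
\bibitem{DMP} A.~Delhom, V.~Miralles and A.~Pe\~nuelas, Eur. Phys. J. C \textbf{80}, 340 (2020), arXiv:1907.05615.
\bibitem{TKM} K.~Takahashi, R.~Kimura and H.~Motohashi, \emph{Consistency of matter coupling in modified gravity}, arXiv:2212.13391.
\bibitem{Ganz} A.~Ganz and A.~Tsampodimos, \emph{Hamiltonian analysis of disformally coupled fermions in scalar-tensor theories}, arXiv:2610.17501.
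\bibitem{Hehl} F.~W.~Hehl, P.~von der Heyde, G.~D.~Kerlick and J.~M.~Nester, Rev. Mod. Phys. \textbf{48}, 393 (1976).
\bibitem{Good} I.~J.~Good, Proc. Cambridge Philos. Soc. \textbf{56}, 367 (1960).
\bibitem{AY} L.~A.~Aizenberg and A.~P.~Yuzhakov, \emph{Integral Representations and Residues in Multidimensional Complex Analysis} (American Mathematical Society, 1983).
\bibitem{FV} L.~Fabbri and S.~Vignolo, Class. Quant. Grav. \textbf{28}, 125002 (2011).
\bibitem{Palais} R.~S.~Palais, Commun. Math. Phys. \textbf{69}, 19 (1979).
\bibitem{Henneaux} M.~Henneaux, Phys. Rev. D \textbf{21}, 857 (1980).
\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon, Commun. Math. Phys. \textbf{144}, 581 (1992).
\bibitem{EBF} C.~Escamilla-Rivera, M.~Ba\~nados and P.~G.~Ferreira, Phys. Rev. D \textbf{85}, 087302 (2012), arXiv:1204.1691.
\bibitem{DGS} C.~Deffayet and S.~Garcia-Saenz, \emph{Degeneracy, matter coupling, and disformal transformations in scalar-tensor theories}, arXiv:2004.11619.
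\end{thebibliography}

\end{document}
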